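# ANALYTIC CONTINUATION OF CR MAPS INTO COMPACT STRICTLY PSEUDOCONVEX MANIFOLDS

Claude

*Autonomous unpublished manuscript*

## Introduction

A germ of a biholomorphic map between real analytic manifolds $M_1,M_2\subset\mathbf C^N$ often has to continue along every path in $M_1$. For strictly pseudoconvex hypersurfaces, Pinchuk proved this when $M_2$ is the sphere [P1] and when $M_2$ is compact and nonspherical [P2]. An example of Burns and Shnider [BS] shows that it fails for general compact spherical $M_2$.

For algebraic $M_2$, Shafikov [Sh] and Hill and Shafikov [HS] obtained continuation theorems for much more general $M_1$, the latter in any codimension. Hill and Shafikov ask what happens if $M_2$ is only real analytic. They note that the question is open even when $M_1$ is a pseudoconvex hypersurface and $M_2$ a strictly pseudoconvex one. In higher codimension, the strongest result we know for nonalgebraic targets is due to Scalari and Tumanov [ST]. There $M_1$ is strictly pseudoconvex and $M_2$ is a product of strictly convex hypersurfaces.

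We remove both the product structure and the convexity. Let $M_2$ be any compact strictly pseudoconvex generic manifold, and let $M_1$ have generating Levi form. We prove (Theorem 3.1) that continuation can fail only if $M_2$ has both of the following:

- a nonconstant CR image of a piece of an osculating quadric of $M_1$, and hence a three-dimensional spherical CR submanifold;
- a nonzero local infinitesimal automorphism.

For strictly pseudoconvex hypersurfaces the first property is sphericity, so this extends the theorem of [P2] to every codimension. If $M_2$ is a hypersurface without infinitesimal automorphisms, then $M_1$ only needs to be minimal. This answers the question from [HS] for such targets.

We also determine exactly which products of compact strictly pseudoconvex hypersurfaces have the continuation property (Theorem 4.1). Beyond products, strict convexity and simple connectivity together do not suffice (Example 4.2). The generating condition cannot simply be dropped, and it has to be added to the theorem of [ST] (Example 4.3).

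In place of extremal discs we use Pinchuk's scaling method and reflection along Segre varieties, as developed in [W] and [BER1]. The main new point is that the reciprocal of the normal Jacobian of a scaled map is asymptotically a polynomial, and the zeros of this polynomial are the only obstruction to continuation.

## 1. Model manifolds

All manifolds and CR maps are real analytic. The manifolds $M_1,M_2\subset\mathbf C^N$ are generic, of CR dimension $n\ge1$ and codimension $k=N-n\ge 1$. The Levi form $\mathcal L$ takes values in $TM/T^cM$. It is *generating* if its values span this space, and $M$ is *strictly pseudoconvex* if at each point some real linear functional of $\mathcal L$ is positive definite. If $F_*$ denotes the map induced on $TM/T^cM$ by a CR map $F$, then
$$F_*\mathcal L(u,v)=\mathcal L(dF\,u,dF\,v).\tag{1.1}$$

In Sections 1–3, $M_2$ is compact and strictly pseudoconvex, and $M_1$ either has generating Levi form everywhere or is a minimal hypersurface. Fix $p\in M_1$. In suitable coordinates $Z=(z,w)\in\mathbf C^k\times\mathbf C^n$ centered at $p$, the equation of $M_1$ is
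$$\bar z=\Theta(z,w,\bar w),\qquad \Theta(z,w,\omega)=-z+A(w,\omega)+\cdots\tag{1.2}$$
(see [BER1], Chapter 4). Here $A$ is a homogeneous polynomial of degree $\nu\geq2$ without pure terms, with linearly independent components, and $A(w,\bar w)$ is real. We give $z$ the weight $\nu$ and $w,\omega$ the weight 1. The dots have weight greater than $\nu$, and degrees of polynomials are weighted. If the Levi form is generating, then $\nu=2$. Otherwise $k=1$.

The *model* $Q$ is given by $z+\bar z=A(w,\bar w)$. For $\nu=2$ it is the *osculating quadric*. It is invariant under the dilations $\delta_r(z,w)=(r^\nu z,rw)$, whose generator we denote by $E$. We parametrize $Q$, $M_1$ and the dilates of $M_1$ by $(y,w)$, where $y=\operatorname{Im}z$. We write $M_2$ in the form (1.2) with $\nu=2$ and primed letters.

If $\nu=2$, we choose charts $\Lambda_x$ of the form (1.2) centered at the points $x\in M_1$ near $p$, analytic in $x$, with $\Lambda_p=\mathrm{id}$. If $\nu>2$, we only use $x=p$. Put $\Lambda_{x,r}=\Lambda_x\circ\delta_r$. Then $\Lambda_{x,r}^{-1}(M_1)\to Q$ as $x\to p$ and $r\to0$. Moreover, if $\nu=2$, $x'=\Lambda_{x,r}(\xi')\in M_1$ and $\xi'\to\xi\in Q$, then locally uniformly
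$$\Lambda_{x,r}^{-1}\circ\Lambda_{x',r}\to\tau_\xi,\qquad \tau_\xi(z,w)=(z+z_\xi+A(w,\bar w_\xi),\,w+w_\xi).\tag{1.3}$$
Indeed, $\Lambda_x^{-1}\Lambda_{x'}(Z)=\Lambda_x^{-1}(x')+Z+O(r|Z|)$. So every limit has the form $(z+z_\xi+\ell(w),w+w_\xi)$ with $\ell$ linear, and $\ell$ is determined by the invariance of $Q$.

The complexification of (1.2) is $\{(Z,\zeta):\chi=\Theta(z,w,\omega)\}$, where $\zeta=(\chi,\omega)$. Both $(Z,\omega)$ and $(\zeta,w)$ are coordinates on it. We call the sets $\zeta=\mathrm{const}$ *leaves of the first kind*, and the sets $Z=\mathrm{const}$ *leaves of the second kind*. By means of $(Z,\omega)$ we identify all complexifications with open subsets of $X=\mathbf C^{N+n}$, and we regard $X$ itself as the complexification of $Q$. Its leaves are the integral manifolds of
$$L_i=\partial_{w_i}+A_{w_i}\partial_z\qquad\text{and}\qquad \bar L_i=\partial_{\omega_i}.$$
These fields generate a graded nilpotent Lie algebra containing all $\partial_{z_i}$. Hence their brackets span every tangent space, and the same holds near $p$ for $M_1$. By Chow's theorem, any two points of a connected open set are joined in it by a chain of leaves. In particular, no hypersurface is a union of leaves of both kinds.

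**Lemma 1.1.** *Let $v_1,\dots,v_s$ be analytic vector fields on $Y$ which with their brackets span every tangent space. Let $\mathcal G\to Y$ be a local homeomorphism with $\mathcal G$ Hausdorff. If every integral arc of every $\pm v_i$ lifts to $\mathcal G$ with any initial point, then so does every path.*

*Proof.* Given $\xi_0\in Y$, Chow's theorem provides a composition of flows $\phi_t$ such that $t\mapsto\phi_t(\xi_0)$ is a submersion at some small $t^*$. Consider the chains $\phi_{t^*}^{-1}\phi_t$ issuing from a point $\xi$ close to $\xi_0$. Their endpoints cover a neighborhood of $\xi_0$ independent of $\xi$, and $t$ can be chosen continuous in the endpoint, with $t=t^*$ at $\xi$. For $t=t^*$ the chain retraces itself. So lifting the chains extends every element of $\mathcal G$ over $\xi$ to a section over that neighborhood. ∎

**Lemma 1.2.** *Let $\phi$ be holomorphic near $e\in X$ and a polynomial of degree at most $m$ on each leaf of either kind. Then $\phi$ is a polynomial on $X$, of degree bounded in terms of $m$ and $Q$.*

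*Proof.* Let $\mathcal P_m$ be the space of such germs. By the Leibniz rule and nilpotency, $L_i$ and $\bar L_i$ map $\mathcal P_m$ into $\mathcal P_{m+\nu}$. Let $\mathcal N$ be the simply connected group of the above Lie algebra, acting on $X$ on the right. Let $h_1,\dots,h_l$ be exponentials of linear combinations of the $L_i$ and of the $\bar L_i$, alternately.

The function $\phi(eh_1\cdots h_l)$ is a polynomial in $h_l$ whose coefficients are derivatives of $\phi$ at $eh_1\cdots h_{l-1}$. By induction it is a polynomial of bounded degree in all the $h_i$. For large $l$ the product map to $\mathcal N$ is dominant and homogeneous, so $h\mapsto\phi(eh)$ is a polynomial of bounded degree. Finally, each point of $X$ equals $e\exp(s\cdot L)\exp(s'\cdot\bar L)\exp(t\cdot\partial_z)$, where $s,s',t$ are polynomials of degree at most $\nu$ in that point. ∎

We define an open set $Q^+\subset Q$. If $\nu=2$, it consists of the points at which $y$ is interior to the convex hull of the values $A(v,\bar v)$. If $\nu>2$, it consists of the points at which $E\notin T^cQ$. In both cases $Q^+$ contains points with any prescribed $w$.

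**Lemma 1.3.** *Let $G$ be a CR map from a connected open subset of $Q$ meeting $Q^+$ into a strictly pseudoconvex manifold. If $dG(E)=0$, then $G$ is constant.*

*Proof.* Pull back a conormal form with positive definite Levi form. The result is $\vartheta=c\cdot\operatorname{Im}(dz-\partial A)$, with $c$ an $\mathbf R^k$-valued function, and $\vartheta(E)=0$. If $\nu>2$, this gives $c=0$ on $Q^+$. If $\nu=2$, it gives $c\cdot y=0$, while $c\cdot A\ge0$ by (1.1). So again $c=0$ on $Q^+$. By (1.1), $dG$ vanishes on $T^cQ$ there, and hence $G$ is constant. ∎

## 2. Limits of scaled maps

We call a holomorphic map *nondegenerate* if its Jacobian does not vanish identically. A *pair* is a holomorphic map from a connected open set in the complexification of $M_1$ (or of a dilate) to the complexification of $M_2$, which is locally of the form $(H(Z),\tilde H(\zeta))$ with $H=(f,g)$ and $\tilde H=(\tilde f,\tilde g)$ nondegenerate. A nondegenerate CR map $F$ gives the pair $(F,\bar F)$.

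Let $a$ be the $k\times k$ matrix of the map that a pair induces on normal bundles, with respect to the defining functions $\chi-\Theta$ and $\chi'-\Theta'$. For the pair $(F,\bar F)$ it represents $F_*$ at real points. Differentiation in $\zeta$ gives
$$(I,-\Theta'_{\omega'})\,d\tilde H=a\,(I,-\Theta_\omega).\tag{2.1}$$
There is a symmetric identity for $dH$, in which $a$ is replaced by $a^\sharp=(\Theta'_{z'})^{-1}a\,\Theta_z$. The following transversality statement is due to Ebenfelt and Son [ES].

**Lemma 2.1.** *The function $\det a$ has no zeros.*

*Proof.* By (2.1) and its counterpart, the Jacobians of both $\tilde H$ and $H$ vanish on $\{\det a=0\}$. A component of this hypersurface would therefore be a union of leaves of both kinds. ∎

Put $D=1/\det a$. Multiply (2.1) by $a^{-1}$ on the left and by $(d\tilde H)^{-1}$ on the right, and take maximal minors. We obtain:

(2.2) *$D$ and the entries of $D\,\Theta'_{\omega'}$ are linear combinations of the maximal minors of $(I,-\Theta_\omega)$, with coefficients meromorphic in $\zeta$.*

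Choose $\theta\in\mathbf R^k$ with $\theta\cdot A'$ positive definite. By the implicit function theorem, the equations $\tilde f=\Theta'(H,\tilde g)$ and $\eta=\theta\cdot\Theta'_{\omega'}(H,\tilde g)$ can be solved near the origin:
$$H=\Phi(\tilde H,\eta),\qquad \Phi(0,0)=0.\tag{2.3}$$

Now let $x_j\to p$ and $r_j\to0$. Put $\Lambda_j=\Lambda_{x_j,r_j}$ and $M^j=\Lambda_j^{-1}(M_1)$, and let $\Theta^j$ define $M^j$.

**Lemma 2.2.** *There is an integer $m$, depending only on $(M_1,p)$, with the following property. Let $\phi_j$ be a bounded sequence of holomorphic functions on a polydisc $\mathcal Z\times\mathcal W$ in the coordinates $(\zeta,w)$. Suppose that $\phi_j$ is a linear combination of the maximal minors of $(I,-\Theta^j_\omega)$ with coefficients meromorphic in $\zeta$. Then for each $R$ and all large $j$, the $\phi_j$ extend to a bounded sequence on $\mathcal Z\times\{|w|<R\}$. Every limit is a polynomial of degree at most $m$ in $w$.*

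*Proof.* Before scaling, the vector of minors is an analytic function $\sum_\gamma\mu_\gamma(x,\zeta)w^\gamma$. Scaling dilates the arguments and multiplies each minor by a constant. The module generated by the germs $\mu_\gamma$ at $(p,0)$ is generated by those with $|\gamma|\le m$, for some $m$.

By Cartan's theorem ([GR], Section II.D), on a suitable polydisc every bounded holomorphic element of this module is a combination of these generators, with coefficients bounded by a constant times its sup norm. By the Cauchy estimates, any linear combination $\sum\phi_\gamma w^\gamma$ of the minors at a fixed $(x,\zeta)$ therefore satisfies
$$|\phi_\gamma|\le C^{|\gamma|+1}\max_{|\gamma'|\le m}|\phi_{\gamma'}|.$$
After the substitution $w\mapsto r_jw$, such a function differs on $|w|\le R$ from its Taylor polynomial of degree $m$ by $O(r_j)$ times the norm of that polynomial. Since all norms on polynomials of degree at most $m$ are equivalent, this proves the lemma for $\zeta$ off the poles of the coefficients. Riemann's removable singularity theorem covers the remaining $\zeta$. ∎

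For a nondegenerate CR map $F$ from $M_1$ to $M_2$ we put
$$\Delta=|\det F_*|^{-1},\qquad \beta=\|dF|_{T^c}\|,$$
using the Euclidean metrics and the Hilbert–Schmidt norm. For a map $F_j$ on $M^j$, let $\Delta_j,\beta_j$ be these functions for $F_j\circ\Lambda_j^{-1}$, pulled back to $M^j$. The rationality in the next statement is related to Forstnerič's theorem on maps of quadrics [F].

**Proposition 2.3.** *Let $F_j$ be nondegenerate holomorphic maps on a fixed neighborhood of $e\in Q$, which send $M^j$ into $M_2$ and converge uniformly to a point $q$. Let $Q'$ be the osculating quadric of $M_2$ at $q$. After passing to a subsequence, there are a polynomial $P$ on $X$ with $P(e)\ne0$, a nonconstant rational map $G=(f,g)$ sending $Q$ to $Q'$, and positive numbers $c_j$ and $\epsilon_j\to0$, with the following properties.*

(i) *$P$, $PG$ and $P\bar G$ are polynomials on $X$ of degree bounded in terms of $(M_1,p)$. The set $S=Q\cap\{P=0\}$ has codimension at least 2 in $Q$.*

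(ii) *Take a path from $e$ in $X\setminus\{P=0\}$ and a relatively compact polydisc in this set containing its endpoint. For large $j$ the maps $F_j$ continue along the path and over the polydisc as functions of $Z$, and they still converge to $q$.*

(iii) *Along paths in $Q\setminus S$ we have $\Delta_j/c_j\to|P|$ and $r_j\beta_j/\epsilon_j\to|Lg|$, where $|Lg|$ is a Hermitian norm of the matrix $(L_ig)$.*

(iv) *If $k=1$, then $f+\bar f-A'(g,\bar g)=a\cdot(z+\chi-A)$, where the rational function $a(Z,\zeta)$ restricts on $X$ to a nonzero constant times $1/P$.*

*Proof.* Take $e_j\in M^j$ with $e_j\to e$, and use coordinates (1.2) for $M_2$ centered at $F_j(e_j)$. The pairs $(H_j,\tilde H_j)=(F_j,\bar F_j)$ are defined on a ball $U'\subset X$ about $e$. Fix a smaller concentric ball $U$. With $\|(z',w')\|=|z'|^{1/2}+|w'|$, put
$$b_j=\sup_U|D_j|,\qquad \epsilon_j=\sup_U(\|H_j\|+\|\tilde H_j\|).$$

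*Step 1. The polynomial.* The set of points of $U'$ near which $D_j/b_j$ is bounded contains $U$. By (2.2) and Lemma 2.2, it is invariant under motion in $U'$ along leaves of the first kind. Since $H_j,\tilde H_j\to0$, we have $\det a_j^\sharp/\det a_j\to1$, so the same holds for leaves of the second kind. Hence this set is all of $U'$.

A subsequence of $D_j/b_j$ thus converges to a function $P$ with $\sup_U|P|=1$. It has degree at most $m$ on all leaves, so by Lemma 1.2 it is a polynomial of bounded degree. By Hurwitz's theorem, $P$ has no zeros in $U'$.

*Step 2. Continuation.* Call a sequence of pairs, defined for large $j$ on a fixed neighborhood of a point, *admissible* if $D_j/b_j\to P$ and $\|H_j\|+\|\tilde H_j\|=O(\epsilon_j)$ there. Germs of admissible sequences, taken up to finitely many terms, form a Hausdorff space $\mathcal G$ which maps to $X\setminus\{P=0\}$ by a local homeomorphism.

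Consider an admissible germ and a path in the leaf of the first kind through its base point, on which $P\neq0$. In the coordinates $(\zeta,w)$, the map $\tilde H_j$ depends only on $\zeta$, so it is already defined near the path. Near the base point, $\eta_j=\theta\cdot\Theta'_{\omega'}(H_j,\tilde g_j)=O(\epsilon_j)$. By (2.2) and Lemma 2.2, $D_j/b_j$ and $D_j\eta_j/(b_j\epsilon_j)$ extend to bounded sequences near the path, and the first converges to $P$. Hence $\eta_j$ extends and remains $O(\epsilon_j)$.

Formula (2.3) now continues $H_j$, with $H_j=O(\epsilon_j)$. The identities defining a pair persist by analytic continuation. The equation of $M_2$ then gives $f_j=O(\epsilon_j^2)$, so the continuation is admissible. Leaves of the second kind are treated symmetrically. By Lemma 1.1 all paths lift to $\mathcal G$, and the monodromy theorem gives (ii).

*Step 3. The set $S$.* Suppose that $S$ contains a real hypersurface. At a generic point $\xi$ of it, $\{P=0\}$ is its complexification, and some vector of $T^c_\xi Q$ is transversal to it. So the leaves of both kinds through $\xi$ are transversal to $\{P=0\}$.

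Write $\{P=0\}=\{v=0\}$ in local coordinates. Since $X\setminus\{P=0\}$ is connected, Step 2 gives a section of $\mathcal G$ over the half-neighborhood $\operatorname{Re}v>0$. The maps $H_j$ are constant on leaves of the second kind, and all such leaves near $\xi$ enter this half-neighborhood. Hence the $H_j$ extend to a fixed neighborhood of $\xi$ and tend to zero there. So do the $\tilde H_j$. The argument of Step 1 now gives $P(\xi)\neq0$, a contradiction.

*Step 4. The map $G$.* By Step 2, a subsequence of $(f_j/\epsilon_j^2,g_j/\epsilon_j)$ converges on $U'$, and then along all paths in $X\setminus\{P=0\}$, to a map $G=(f,g)$. It satisfies
$$f(Z)+\bar f(\zeta)=A'(g(Z),\bar g(\zeta))\quad\text{on }X.\tag{2.4}$$
It is nonconstant, because $G(e)=0$ and $\sup_U(\|G\|+\|\bar G\|)=1$.

The limit of $D_j\eta_j/(b_j\epsilon_j)$ is $P\,\theta\cdot A'(g,\cdot)$. So $Pg$ has degree at most $m$ on leaves of the first kind, and by (2.4) so does $Pf$. The same holds on leaves of the second kind, where $G$ is constant. Lemma 1.2 and symmetry now give (i).

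Along real paths the pairs remain of the form $(F_j,\bar F_j)$, and $\Delta_j$ is a constant depending on $j$ times $(1+o(1))|D_j|$. This and the convergence of $g_j/\epsilon_j$ give (iii). If $k=1$, then $a_j/\epsilon_j^2\to a$ on $X$, and $a\not\equiv0$ by (1.1). Since $a_jD_j=1$, we get (iv). ∎

We now fix a one-sided neighborhood $\Omega=\{\psi<0\}$ of $p$ in $M_1$, where $\psi$ is analytic and $d\psi(p)$ does not vanish on $T^c_pM_1$. Choose a ball $V$ in the $(y,w)$-space whose closure lies in $Q^+$ and satisfies $d\psi(p)(0,w)<0$. Put $\mathcal V=\bigcup_{t>0}\delta_tV$. For small $r$, the dilation $\delta_r$ maps any given compact subset of $\mathcal V$ into $\Omega$.

In the rest of this section, $r$ and $r_j$ are powers of $1/2$. The next lemma is a variant of the Poincaré–Perron theorem on difference equations.

**Lemma 2.4.** *Let $\phi\ge0$ be continuous on $\Omega$, and let $\mathcal P$ be the space of vector valued polynomials in $(y,w,\bar w)$ of some bounded degree. Suppose that every sequence $r_j\to0$ has a subsequence such that*
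$$\phi\circ\delta_{r_j}/c_j\to|P|\quad\text{almost everywhere on }\mathcal V,$$
*for some $c_j>0$ and nonzero $P\in\mathcal P$. Then there is an integer $d\geq 0$ such that all these $P$ are homogeneous of degree $d$, and $c_j=r_j^{d+o(1)}$.*

*Proof.* Let $P_i$ denote the homogeneous components of $P$. By compactness there is $C$ such that, for every nonzero $P\in\mathcal P$, the ratio $|P|/\max_i\|P_i\|$ lies strictly between $1/C$ and $C$ on more than half of $V$. Let $h(r)$ be a median of $\phi\circ\delta_r$ on $V$. Along a subsequence as in the statement, for each integer power $t$ of 2, the ratio $h(tr_j)/c_j$ is eventually within a factor $C$ of $\max_it^i\|P_i\|$. In particular, $h(2r)/h(r)$ is bounded above and below for small $r$.

Fix $\lambda\notin\mathbf Z$ and put $h_\lambda(r)=r^{-\lambda}h(r)$. Let $T$ be a power of 2 with $T^{\operatorname{dist}(\lambda,\mathbf Z)}>2C^2$. Considering the largest component $P_i$, we get
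$$\max\{h_\lambda(Tr),h_\lambda(r/T)\}\ge2h_\lambda(r)$$
for all small $r$. So $u_s=h_\lambda(T^{-s})$ satisfies either $u_{s+1}\ge2u_s$ for all large $s$, or $u_{s+1}\le u_s/2$ for all large $s$.

In the first case $h_\lambda(r)\to\infty$ as $r\to0$, and $\max_it^{i-\lambda}\|P_i\|$ is bounded as $t\to\infty$. So no limit $P$ has components of degree greater than $\lambda$. Similarly, in the second case $h_\lambda(r)\to0$, and no limit has components of degree less than $\lambda$. Choose $d$ with $P_d\neq0$ for some limit $P$. Then the first case occurs for all $\lambda>d$ and the second for all $\lambda<d$, which proves the lemma. ∎

**Proposition 2.5.** *Let $F:\Omega\to M_2$ be a nondegenerate CR map. Suppose that every sequence $r_j\to0$ has a subsequence for which the maps $F\circ\delta_{r_j}$ extend holomorphically to a fixed neighborhood of some point of $\mathcal V$ and converge there to a constant. Then $F$ extends holomorphically to a neighborhood of $p$.*

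*Proof.* Apply Proposition 2.3 with $x_j=p$. The set $\mathcal V\setminus S$ is connected, and continuation along paths in it gives the maps $F\circ\delta_{r_j}$ themselves. By (i) and (iii), Lemma 2.4 applies to $\Delta$, with limits $P$, and to $\Delta^2\beta$, with limits $P^2Lg$.

Fix one subsequence. We find integers $d\ge0$ and $\kappa$ such that $P$ is homogeneous of degree $d$, $Lg$ is homogeneous of degree $\kappa-1$, and
$$c_j=r_j^{d+o(1)},\qquad\epsilon_j=r_j^{\kappa+o(1)}.$$
Since $\epsilon_j\to0$, we have $\kappa\ge0$. As $[E,L_i]=-L_i$, the function $Eg-\kappa g$ is annihilated by all $L_i$ and $\bar L_i$, so it is constant.

Suppose that $\kappa=0$. A rational function $g$ with $Eg$ constant has $Eg=0$. Then (2.4) gives $Ef+\overline{Ef}=0$, so $Ef$ is constant and hence zero as well. This contradicts Lemma 1.3. Therefore $\kappa\ge1$. We claim that $d=0$.

If $\nu=2$, then (1.1) and the generating condition give $\|F_*\|\le C\beta^2$ near $p$, so $1\le C'\Delta\beta^{2k}$. By (iii), $d+2k(\kappa-1)\le0$, whence $d=0$.

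If $\nu>2$, then $k=1$. Composing $G$ with a translation $\tau_\xi$ of $Q'$, we can make $g$ homogeneous of degree $\kappa$ and then, by (2.4), $f$ homogeneous of degree $2\kappa$. Write $G=(f_1,g_1)/\pi$ in lowest terms, with homogeneous polynomials in $Z$. Then
$$f_1\bar\pi+\pi\bar f_1-A'(g_1,\bar g_1)=u\cdot(z+\chi-A)\tag{2.5}$$
for a homogeneous polynomial $u(Z,\zeta)$. By (iv), $uP$ is a nonzero constant times $\pi\bar\pi$ on $X$. By (i), both $\pi$ and $\bar\pi$ divide $P$ on $X$. They are coprime there, since no hypersurface is a union of leaves of both kinds. Hence $u$ is a nonzero constant, and $P$ is a constant multiple of $\pi\bar\pi$. If $d>0$, then $\pi,f_1,g_1$ all vanish at $0$, so the left side of (2.5) has no linear terms, whereas the right side has. Thus $d=0$.

So $P$ is constant. By (ii), for large $j$ the map $F\circ\delta_{r_j}$ extends to a polydisc centered at $0$ and containing $V$. The resulting extension of $F$ agrees with $F$ on the connected set $\bigcup_{0<t\le r_j}\delta_tV$, and hence on $\Omega$ near $p$. ∎

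## 3. The main result

**Theorem 3.1.** *Let $M_1,M_2\subset\mathbf C^N$ be real analytic generic manifolds of the same dimension, with $M_2$ compact and strictly pseudoconvex. Assume one of the following.*

(a) *The Levi form of $M_1$ is generating at every point, and every CR map from a connected open subset of an osculating quadric of $M_1$ into $M_2$ is constant.*

(b) *The Levi form of $M_1$ is generating at every point, or $M_1$ is a minimal hypersurface; and no open subset of $M_2$ carries a nonzero infinitesimal CR automorphism.*

*Then every germ of a biholomorphic map sending $M_1$ to $M_2$ continues holomorphically along any path in $M_1$, with values in $M_2$. The continuation is locally biholomorphic wherever the Levi form of $M_1$ has trivial kernel, in particular wherever $M_1$ is strictly pseudoconvex.*

*Remark.* The condition on CR maps in (a) holds if $M_2$ contains no three-dimensional spherical CR submanifold. Indeed, a nonconstant map $G$ satisfies $dG(v)\neq0$ for some complex tangent vector $v$ at some point, which we translate to $0$. By (1.1), $A(v,\bar v)\ne0$, and $G$ is an immersion at $0$ on the spherical hypersurface cut out of $Q$ by the plane $\mathbf CA(v,\bar v)\times\mathbf Cv$.

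If $M_1$ is a strictly pseudoconvex hypersurface, then (1.1) shows that a nonconstant $G$ is somewhere locally biholomorphic. So (a) holds for nonspherical $M_2$, and we recover [P2].

Condition (b) describes the typical target. The $m$-jets of manifolds with a nonvanishing infinitesimal automorphism depend on $O(m^{2n+k-1})$ parameters, while the dimension of the space of all $m$-jets has order $m^{2n+k}$.

*Proof.* The last assertion follows from Lemma 2.1 and (1.1). For the first, it suffices to show that every nondegenerate CR map $F:\Omega\to M_2$ extends across $p$, where $\Omega$ and $p$ are as in Section 2.

To see this, straighten a nonvanishing local section of $T^cM_1$ to $\partial/\partial s_1$, and let $F$ be defined for $|s|<2\epsilon$. For $K$ large and $t$ in a bounded interval, consider the convex domains $\{-\epsilon<s_1<t-K|s'|^2\}$. Each boundary point either lies in $\{|s|<2\epsilon\}$ or is a point where $\partial/\partial s_1$ is transversal to the boundary. So the set of $t$ for which $F$ extends to the domain is open and closed. Thus $F$ continues along integral curves of sections of $T^cM_1$, and by Lemma 1.1 along all paths.

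It remains to verify the hypothesis of Proposition 2.5.

*Case (a).* Let $B$ be the unit polydisc, and let $M_2\subset\{|Z'|<K\}$. For $x\in\Omega$ near $p$, let $\varrho(x)$ be the supremum of those $s\le s_0$ for which the germ of $F\circ\Lambda_{x,s}$ at $0$ extends holomorphically to $B$ with values in $\{|Z'|<K\}$. Here $s_0$ is a small constant. Let $V'$ be the ball concentric with $V$ of half the radius. We claim that, for some $c>0$ and all small $r$,
$$\sup_{\delta_rV'}\varrho> cr.\tag{3.1}$$

Suppose instead that this supremum is $o(r_j)$ for a sequence $r_j\to0$. Choose $R_j\to\infty$ so slowly that $R_j$ times the supremum is still $o(r_j)$. Start with the center $x$ of $\delta_{r_j}V'$. Whenever the set
$$M_1\cap\Lambda_{x,R_j\varrho(x)}(B)\tag{3.2}$$
contains a point $x'$ with $\varrho(x')\ge2\varrho(x)$, replace $x$ by $x'$. After dilation by $\delta_{r_j}^{-1}$, the set (3.2) has diameter $O(R_j\varrho(x)/r_j)$, by (1.3). These diameters are dominated by a geometric series with sum $o(1)$. So for large $j$ all the sets (3.2) lie in $\delta_{r_j}V'$, and the process stops at a point $x_j$.

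Put $s_j=\varrho(x_j)/2$ and $F_j=F\circ\Lambda_{x_j,s_j}$. These maps are uniformly bounded on $B$. A subsequence converges to a map sending a piece of $Q$ into $M_2$, which is constant by (a). Apply Proposition 2.3 at $e=0$.

Choose $\xi_0\in Q$ at which the top degree part of $P$ does not vanish. For a small polydisc $W\subset X$ about $\xi_0$ and large $t$, the polynomial $P$ has no zeros on $\delta_t\overline W$. Put $\xi=\delta_t\xi_0$. If $t$ is large, then the projection of $\delta_tW$ to the $Z$-space contains
$$\tau_\xi\delta_8\overline B=\delta_t\tau_{\xi_0}\delta_{8/t}\overline B.$$
Join $0$ to $\xi$ by a path in $Q\setminus S$. For large $j$, the corresponding path in $M_1$ lies in the set (3.2) for $x_j$, so continuation along it gives $F$ itself. By (ii) and (1.3), its endpoint $x_j'$ satisfies $\varrho(x_j')\ge8s_j=4\varrho(x_j)$. This contradicts the choice of $x_j$ and proves (3.1).

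Now let $r_j\to0$ be arbitrary. By (3.1) and (1.3), a subsequence of $F\circ\delta_{r_j}$ is holomorphic and bounded on a fixed neighborhood of a point of $\overline{V'}$. Every limit is constant by (a), as required.

*Case (b).* We first show that $F$ is subanalytic near $p$. "Definable" will refer to the o-minimal structure of globally subanalytic sets. We use its closure under first order definitions, cell decomposition, and generic analyticity of definable maps [DM]. The parametrization by jets below follows [BER2].

Cover $M_2$ by finitely many charts in which (2.3) is valid. Let $H$ be a biholomorphic germ at a point $x\in M_1$ near $p$, sending $M_1$ to $M_2$. By (2.1), $\eta$ is a rational function of $d\bar H$ and $\Theta_\omega$. So (2.3) expresses $H(Z)$ through $(Z,\omega)$ and the 1-jet of $\bar H$ at $\zeta$. Differentiating in $Z$ with $\omega$ fixed, we express the $i$-jet of $H$ through the $(i+1)$-jet of $\bar H$, and conversely.

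Iterate these formulas along a chain of $l$ leaves that starts at $(x,\bar x)$, has increments $t$, and ends over a point $Z(x,t)$. For small $t$ we get
$$H(Z(x,t))=\Psi(x,t,j^l_xH),$$
where $\Psi$ is a partially defined definable map independent of $H$. As in Lemma 1.1, we can fix $l$ so that arbitrarily short chains cover a neighborhood of $x$, for every $x$ near $p$.

Consequently, a jet $\lambda$ at $x$ belongs to such a germ $H$ if and only if, for some $\epsilon>0$, the set
$$\{(Z(x,t),\Psi(x,t,\lambda)):|t|<\epsilon\}$$
is, over some ball about $x$, the graph of a biholomorphic map with jet $\lambda$ sending $M_1$ into $M_2$. This is a first order condition. So the set $\mathcal R$ of these pairs $(x,\lambda)$ is definable, and the germ depends definably on $(x,\lambda)$.

The fibers of $\mathcal R$ over $M_1$ are finite. Otherwise some fiber would contain an injective definable curve. On a smaller parameter interval it gives a definable family of distinct maps $H_s$ on a common neighborhood of $x$. On some open set in the product of the interval with $M_1$, this family is analytic and $\partial_sH_s\ne0$. Then $(\partial_sH_s)\circ H_s^{-1}$ is a nonzero infinitesimal automorphism of an open subset of $M_2$, contrary to (b).

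Over the dense set where $dF$ is invertible, the graph of $F$ lies in the projection of $\mathcal R$ to $M_1\times M_2$. Over each open cell of a suitable decomposition of $\Omega$ near $p$, this projection is a finite union of disjoint continuous definable graphs, and $F$ must be one of them. By continuity, $F$ is definable near $p$.

Pawłucki's Puiseux theorem [Pa] states that a bounded analytic definable function of $(r,\xi)\in(0,r_0)\times V$ becomes, after a substitution $r=s^m$, analytic across $s=0$ near all $\xi$ outside a nowhere dense set. Apply it to $F(\delta_r\xi)$ near such a point $e\in V$, and complexify in $\xi$. The maps $F\circ\delta_r$ then extend to a fixed neighborhood of $e$ in $X$. They are constant on leaves of the second kind, so they are holomorphic functions of $Z$. As $r\to0$ they converge to a map $G$ that sends a piece of $Q$ into $M_2$ and satisfies $G\circ\delta_t=G$ for $t$ near 1. Since $e\in Q^+$, Lemma 1.3 shows that $G$ is constant. So the hypothesis of Proposition 2.5 holds in this case too. ∎

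## 4. Products and examples

For products we obtain a necessary and sufficient condition. Compact strictly convex hypersurfaces are simply connected, so they satisfy it. The idea of propagating the splitting of the Levi form comes from [ST].

**Theorem 4.1.** *Let $M_2=S_1\times\dots\times S_k$, where each $S_i\subset\mathbf C^{n_i+1}$, $n_i\ge1$, is a compact connected strictly pseudoconvex real analytic hypersurface. The following are equivalent.*

(i) *For every strictly pseudoconvex real analytic generic $M_1$ with generating Levi form, every biholomorphic germ $M_1\to M_2$ continues along any path as a locally biholomorphic map.*

(ii) *Every spherical factor $S_i$ has finite fundamental group.*

*Proof.* Assume (i), and let $S_i$ be spherical. Take for $M_1$ the same product with $S_i$ replaced by the sphere. Continuation gives a local diffeomorphism from the sphere to $S_i$. It is a finite covering, so (ii) holds.

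Assume (ii). Every biholomorphic germ from a strictly pseudoconvex hypersurface to $S_i$ continues along all paths as a locally biholomorphic map. If $S_i$ is nonspherical, this is Theorem 3.1(a). For the sphere it is the theorem of [P1]. If $S_i$ is spherical, then [P1] gives a local isomorphism from its compact universal cover to the sphere. This must be an isomorphism, so that case reduces to the sphere.

Now let a germ $F$ be defined at a point of a small simply connected open set $U\subset M_1$. Use a conormal form with positive definite Levi form as a metric on $T^{1,0}U$. The scalar Levi forms at $x$ then become a $k$-dimensional space $\mathcal A_x$ of self-adjoint operators containing the identity. Where $F$ is defined, $\mathcal A_x$ is closed under multiplication. Since its dimension is constant, this holds on $U$ by analyticity. So $\mathcal A_x$ is spanned by $k$ orthogonal projections, whose images form analytic subbundles $V_1,\dots,V_k$.

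Let $\mathcal D_i$ be spanned by the real parts of sections of $V_i$ and their brackets. Its rank is at least $2n_i+1$ everywhere, and equals $2n_i+1$ where $F$ is defined. So the rank is constant, and $TU=\bigoplus\mathcal D_i$. The integrability of $\mathcal D_i$ and $\mathcal D_i+\mathcal D_j$, and the inclusions $[\mathcal D_i,V_j]\subset V_j+\mathbf C\mathcal D_i$ for $i\ne j$, are analytic identities that hold where $F$ is defined. Hence they hold on $U$.

Thus $U$ is locally a product of strictly pseudoconvex hypersurfaces. The germ $F$ preserves the distributions $\mathcal D_i$, so it is a product map. Continuing each factor separately proves (i). ∎

**Example 4.2.** *There is a strictly convex manifold $M_2\subset\mathbf C^5$ of codimension 2, diffeomorphic to $S^3\times S^3\times S^2$, for which continuation fails. Both $M_1$ and $M_2$ are strictly pseudoconvex with generating Levi form.*

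Strictly convex means that at each point some real linear function has a nondegenerate strict global maximum on $M_2$. We use the hypersurface of [BS] as a fiber. With $t=\log|u|^2$, put
$$M_2=\{(u,v,s)\in\mathbf C^2\times\mathbf C^2\times\mathbf C:\ |u||v|=1,\ |s|^2=\cos t,\ |t|\le\pi/2\}.$$
This is a generic manifold of the stated diffeomorphism type.

Put $x=|u|$. The surface of revolution $|s|^2=\cos(2\log x)$ in $\mathbf R\times\mathbf C$ has positive curvature. This is clear at its poles, and elsewhere it amounts to $\sin^2t-\sin t\cos t+2\cos^2t>0$. So at a point with $x_0\ge1$, some function $\alpha x+\operatorname{Re}(\gamma s)$ with $\alpha\ge0$ has a nondegenerate strict global maximum on this surface. The maximum persists when we add $\epsilon(x/x_0^2+1/x)$ with small $\epsilon>0$. Since $|v|=1/x$, the function
$$\operatorname{Re}\Big((\alpha+\epsilon/x_0^2)\frac{\langle u,u_0\rangle}{|u_0|}+\epsilon\frac{\langle v,v_0\rangle}{|v_0|}+\gamma s\Big)$$
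has the required maximum at $(u_0,v_0,s_0)$. For $x_0<1$ we interchange $u$ and $v$. Thus $M_2$ is strictly convex, and hence strictly pseudoconvex. The Levi form of $\log(|u||v|)$ is nonzero and degenerate on $T^cM_2$. It is therefore independent of a definite one, so the Levi form is generating.

With $\varphi=\log(1+|b_1|^2)$, put
$$M_1=\{(z,w,b)\in\mathbf C\times\mathbf C\times\mathbf C^3:\ \operatorname{Re}(e^{i\varphi}z)=|w|^2,\ e^{\varphi}(|b_2|^2+|b_3|^2)=1\}.$$
Where $z\neq0$, the formulas
$$u=z^{-i/2}(1,b_1),\qquad v=z^{i/2}(b_2,b_3),\qquad s=wz^{-1/2},$$
with $|\arg z+\varphi|\le\pi/2$, define local biholomorphisms $M_1\to M_2$. Where $z=0$, the Levi form of $M_1$ splits into $|dw|^2$ and a definite form in $b$. So $M_1$ is everywhere strictly pseudoconvex with generating Levi form. Along the path $z=i\tau$, $w=0$, $b=(0,1,0)$, the component $u_1=e^{\pi/4}\tau^{-i/2}$ has no limit as $\tau\downarrow0$.

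**Example 4.3.** *Without the generating condition, continuation can fail for a strictly pseudoconvex $M_1$ and $M_2=S^3\times S^3$.*

Let $M_1\subset\mathbf C^4$ be given by
$$\operatorname{Re}z=|w_1|^2+|w_2|^2,\qquad\operatorname{Im}\big(ue^{-i|w_2|^2}\big)=0.$$
It is connected and generic, and the first equation shows that it is strictly pseudoconvex. Near the point $u=1$, $z=0$, $w=0$, the substitution $z_1=z+i\log u$, $z_2=-i\log u$ maps it onto the product of the hypersurfaces $\operatorname{Re}z_i=|w_i|^2$. Compose with the Cayley transforms. Along the path $z=0$, $w=0$, $u\downarrow0$, the component $(z_2-1)/(z_2+1)=1-2/(1-i\log u)$ is not analytic at $u=0$.

Theorem 3.1 of [ST] does not list the generating condition. It is deduced there from Proposition 1.1, whose proof treats the set of split Hermitian forms as closed. That set is not closed, as the Levi form of this example shows at $u=0$.

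The manifold $M_1$ of Example 4.3 is not minimal along $u=0$. We do not know whether minimality can replace the generating condition in Theorem 3.1(b) when $k>1$.
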